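# A short proof of the Boldt–Güneysu–Marot theorem on surfaces of bounded integral curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boldt, Güneysu and Marot proved that a complete surface of locally bounded integral curvature without cusps is infinitesimally Hilbertian, is locally doubling, satisfies a local Poincaré inequality, and has Carathéodory distance equal to its distance. We derive all four statements from one elementary estimate in isothermal coordinates, proved with the triangle inequality and Jensen's inequality. The surface is never approximated. The first and last statements are shown to hold with cusps as well.

## 1. Introduction

A *BIC surface* is a connected surface $S$ without boundary, with a length metric $d$ that induces its topology and has locally bounded integral curvature in Alexandrov's sense [AZ]. Its two-dimensional Hausdorff measure $\mu$ is locally finite. Its curvature is a signed Radon measure $\omega$ with $\omega(\{x\})\le 2\pi$, and $x$ is a *cusp* if equality holds. We assume that $S$ is complete, hence proper and geodesic.

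Write $\operatorname{lip}f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. The Cheeger energy is
$$\operatorname{Ch}(f)=\inf\Big\{\liminf_n\int(\operatorname{lip}f_n)^2\,d\mu:\ f_n\text{ Lipschitz},\ f_n\to f\text{ in }L^2(\mu)\Big\},$$
and $W^{1,2}(S)=\{f\in L^2(\mu):\operatorname{Ch}(f)<\infty\}$. As on any metric measure space, $\operatorname{Ch}(f)=\int|Df|^2d\mu$. Here $|Df|$ is the a.e. smallest function that is the $L^2$-limit of $\operatorname{lip}f_n$ for such a sequence [AGS, §4]. A function is in $W^{1,2}_{\rm loc}(S)$ if it agrees on each bounded set with an element of $W^{1,2}(S)$. The Carathéodory distance is
$$d_{\rm Ch}(x,y)=\sup\{f(y)-f(x):\ f\in W^{1,2}_{\rm loc}(S)\cap C(S),\ |Df|\le1\text{ a.e.}\}.$$

**Theorem 1.** *Let $(S,d)$ be a complete BIC surface.*

*(i) $(S,d,\mu)$ is infinitesimally Hilbertian, that is, $\operatorname{Ch}$ is a quadratic form.*

*(ii) $d_{\rm Ch}=d$.*

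*Moreover, every point that is not a cusp has an open neighbourhood $U$ and constants $C,k\ge1$ such that the following hold for all $z\in U$ and $R>0$.*

*(iii) If $B(z,kR)\subset U$, $f\in W^{1,2}(S)$, and $f_B$ is the $\mu$-mean of $f$ on $B(z,R)$, then*
$$\int_{B(z,R)}|f-f_B|^2\,d\mu\le CR^2\int_{B(z,kR)}|Df|^2\,d\mu .$$

*(iv) If $B(z,2R)\subset U$, then $\mu(B(z,2R))\le C\mu(B(z,R))$.*

### Previous work

For surfaces without cusps, this is the main theorem of Boldt, Güneysu and Marot [BGM, Theorem 3.2]. Theirs is the only proof of the whole statement that I know. It glues a convex neighbourhood into a sphere and approximates the result by polyhedra in the Lipschitz sense, using a theorem of Burago [Bu]. It then imports the four properties from the Eells–Fuglede theory of Riemannian polyhedra [EF], after identifying the distances and Sobolev spaces of that theory with the metric ones.

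Parts (iii) and (iv) can also be approached through bi-Lipschitz parametrization [BL] or strong $A_\infty$ weights [DS, W]. These substantial theories compare distances up to constants, whereas (i) and (ii) are exact statements. For infinitesimal Hilbertianity of general metric surfaces, see [LSt, Remark 1.2] and [LSo]. Chen and Li [CL] prove an upper area bound for balls, and distance comparisons when the curvature is small.

### What is new

The proof below uses no gluing, polyhedra, bi-Lipschitz parametrization or theory of weights. Around each point, we trap the conformal factor between two *radial* functions. The lower one bounds the length of every curve from below. The upper one bounds the increments of Sobolev functions. Their integrals are always comparable, and they are asymptotically equal unless the point is an atom of $\omega$.

This also proves (i) and (ii) with cusps, which [BGM] excludes. Cusps must be excluded in (iv): doubling fails at the tip of $dt^2+e^{-2/t}d\theta^2$.

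The two devices in the estimate are classical. Jensen's inequality is the usual route to exponential integrability of logarithmic potentials; see [R1, BM]. Radial projection of the mass is familiar from minimum modulus estimates and Beurling's projection theorem.

### What is assumed

Besides textbook analysis in the plane, we use the classical analytic description of BIC surfaces. It is also taken as known in [BGM], where its global form is Theorem 2.4. Let $dA$ denote Lebesgue measure.

**Reshetnyak's theorem** ([R1], [R2, §§7–8], [FS, Chapters 2 and 4]). *Each $x\in S$ has a neighbourhood that can be identified homeomorphically with a bounded domain $\Omega\subset\mathbb C$, with $|\omega|(\Omega)<\infty$, so that for some harmonic $H$ the function*
$$\lambda(w)=\exp\Big(H(w)-\frac1{2\pi}\int_\Omega\log|w-\zeta|\,d\omega(\zeta)\Big)$$
*satisfies*
$$d\mu=\lambda^2dA,\qquad d(z,w)=\inf_\gamma\int_\gamma\lambda\,ds\quad\text{for }z,w\text{ near }x. \tag{1}$$
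*The infimum is over Euclidean rectifiable curves in $\Omega$ from $z$ to $w$.*

The factor $\lambda$ may be $0$ or $\infty$ on dense sets. Its values where the potential has the form $\infty-\infty$ do not matter. The theorem supplies coordinates but none of the conclusions: it holds at cusps too, and a distance induced by a discontinuous Riemannian metric need not be infinitesimally Hilbertian [Ry]. Every estimate on $\lambda$ that we need is proved below.

## 2. The radial estimate

Let $x$ not be a cusp, and place it at $0$. On a small disc about $0$, the positive part of $\omega$ has mass less than $2\pi$. Absorb into $H$ the potential of the curvature outside this disc, pass to a smaller disc, and rescale. We obtain a relatively compact neighbourhood $V=\{|z|<1\}$, which we call a *chart*. On it (1) holds with
$$\lambda(w)=\exp\Big(H(w)-\int\log|w-\zeta|\,d\nu(\zeta)\Big).$$
Here $H$ is continuous on $\overline V$, and $\nu=\nu^+-\nu^-$ is a finite signed measure of bounded support, equal to $\omega/2\pi$ on $V$. Moreover $\nu^+(\mathbb C)\le a$ for some $a\in(0,1)$. Fix $q$ with $2<q<2/a$.

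We write $D(z,r)$ for Euclidean discs and $\langle g\rangle_D$ for the Lebesgue mean of $g$ on $D$. Define the conformal factor at scale $r$, and the corresponding radius, by
$$\lambda_r(z)=\exp\Big(H(z)-\int\log(r+|z-\zeta|)\,d\nu(\zeta)\Big),\qquad \rho_z(r)=r\lambda_r(z).$$
Since
$$r\,\partial_r\log\rho_z(r)=1-\int\frac{r}{r+|z-\zeta|}\,d\nu(\zeta)\ge1-a,$$
the function $\rho_z$ is continuous and strictly increasing, with $\rho_z(0+)=0$.

**Lemma 2.** *Let $\mathbb E$ denote the mean over a variable $t$ in a probability space, and let $\ell(t,\zeta)\ge0$ be measurable. Put*
$$F_\pm(t)=\int\ell(t,\zeta)\,d\nu^\pm(\zeta),\qquad \phi(\zeta)=a^{-1}\log\mathbb E\,e^{a\ell(\cdot,\zeta)}.$$
*If $\phi$ is bounded, then $\mathbb E\,e^{F_+}\le e^{\int\phi\,d\nu^+}$ and $\mathbb E\,e^{-F_-}\ge e^{-\int\phi\,d\nu^-}$.*

*Proof.* The measure $\nu^+/a$ has mass $\theta\le1$. By Jensen's inequality,
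$$\exp\int(\ell-\phi)\,d\nu^+\le 1-\theta+\int e^{a(\ell-\phi)}\,\frac{d\nu^+}{a}.$$
The right side has mean $1$, which gives the first claim. The second follows from $\mathbb E e^{-F_-}\ge e^{-\mathbb EF_-}$ and $\mathbb E\ell\le\phi$. ∎

Let $W^{1,2}_e(V)$ be the Euclidean Sobolev space.

**Proposition 3.** *There are a constant $K$ and numbers $1\le K(z,r)\le K$ such that the following hold for every disc $D=D(z,r)$ with $\overline D\subset V$ and every $w\in\partial D$.*

*(a) $K(z,r)^{-1}\rho_z(r)\le d(z,w)\le K(z,r)\rho_z(r)$.*

*(b) If $f\in W^{1,2}_e(V)$ is continuous and $|\nabla f|\le\lambda$ a.e., then $|f(w)-f(z)|\le K(z,r)\rho_z(r)$.*

*(c) $K^{-1}\lambda_r(z)\le\langle\lambda^p\rangle_D^{1/p}\le K\lambda_r(z)$ for $p\in\{2,q\}$.*

*If $z$ is not an atom of $\omega$, then $K(z,r)\to1$ as $r\to0$.*

*Proof.* For $\xi\in\overline D$,
$$\frac{\lambda(\xi)}{\lambda_r(z)}=\exp\Big(H(\xi)-H(z)+\int\log\frac{r+|z-\zeta|}{|\xi-\zeta|}\,d\nu(\zeta)\Big). \tag{2}$$
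With $t=|\xi-z|$, the triangle inequality gives
$$0\le\log\frac{r+|z-\zeta|}{|\xi-\zeta|}\le\ell(t,\zeta):=\log\frac{r+|z-\zeta|}{\big|\,t-|z-\zeta|\,\big|}.$$
Let $\eta=\sup_D|H-H(z)|$, and define $F_\pm$ and $\phi$ as in Lemma 2, with $t$ uniformly distributed on $[0,r]$. We obtain the radial bounds
$$m(t):=\lambda_r(z)e^{-\eta-F_-(t)}\ \le\ \lambda(\xi)\ \le\ \lambda_r(z)e^{\eta+F_+(t)}=:M(t). \tag{3}$$
Where the potential has the form $\infty-\infty$, these read $0\le\lambda\le\infty$.

With $s=|z-\zeta|/r$,
$$e^{a\phi(\zeta)}=\int_0^1\Big(\frac{1+s}{|\tau-s|}\Big)^a d\tau\le\begin{cases}6/(1-a),&s\le2,\\ (s+1)/(s-1),&s>2.\end{cases}$$
Thus $\phi$ is uniformly bounded, and $\phi(\zeta)\to0$ as $r\to0$ for each $\zeta\ne z$. Set
$$K(z,r)=\exp\Big(\eta+\int\phi\,d|\nu|\Big).$$
These numbers are bounded. By dominated convergence, they tend to $1$ if $z$ is not an atom. Lemma 2 gives
$$\int_0^r m\,dt\ge K(z,r)^{-1}\rho_z(r),\qquad \int_0^rM\,dt\le K(z,r)\rho_z(r). \tag{4}$$

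(a) The segment from $z$ to $w$ shows that $d(z,w)\le\int_0^rM$. Conversely, parametrize any rectifiable curve $\gamma$ from $z$ to $w$ by Euclidean arclength, and stop it when it first meets $\partial D$. The function $\tau=|\gamma-z|$ is $1$-Lipschitz and takes every value in $[0,r]$. Hence
$$\int_\gamma\lambda\,ds\ge\int m(\tau)\,|\tau'|\,ds\ge\int_0^r m\,dt.$$
Now apply (4).

(b) On almost every open radius of $D$, the function $f$ is locally absolutely continuous, and by (3) its derivative is bounded by $M(t)$. So $|f(w)-f(z)|\le\int_0^rM$ for almost every $w\in\partial D$. By continuity this holds for every $w\in\partial D$. Apply (4).

(c) Use Lemma 2 again, now with $\xi$ uniformly distributed on $D$ and with $\ell$ equal to $p$ times the integrand in (2). Since $ap<2$,
$$e^{a\phi(\zeta)}=\Big\langle\Big(\frac{r+|z-\zeta|}{|\cdot-\zeta|}\Big)^{ap}\Big\rangle_D\le\frac{18}{2-ap}.$$
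Indeed, for $s>2$ the ratio is at most $3$. For $s\le2$ its numerator is at most $3r$, and $\langle|\cdot-\zeta|^{-ap}\rangle_D$ is largest when $\zeta=z$. By (2),
$$e^{-p\eta-F_-}\le(\lambda/\lambda_r(z))^p\le e^{p\eta+F_+}.$$
Taking means gives (c), for a sufficiently large $K$. ∎

## 3. Proof of Theorem 1

### Part (i)

By Fubini's theorem, $\int|\log|z-\zeta||\,d|\nu|(\zeta)<\infty$ for a.e. $z\in V$. Such a point is not an atom, and $\lambda_r(z)\to\lambda(z)\in(0,\infty)$ as $r\to0$. Proposition 3(a) therefore gives
$$\lim_{w\to z}\frac{d(z,w)}{|z-w|}=\lambda(z)\quad\text{for a.e. }z\in V. \tag{5}$$

Let $g$ be $L$-Lipschitz for $d$. Then $|g(z)-g(w)|\le L\int_{[z,w]}\lambda\,ds$, and $\lambda\in L^2(V)$. So $g$ is absolutely continuous on almost every line and belongs to $W^{1,2}_e(V)$. By (5), its Euclidean pointwise Lipschitz constant is $\lambda\operatorname{lip}g<\infty$ a.e. By Stepanov's theorem, a function is differentiable at almost every point where this constant is finite. Hence
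$$\operatorname{lip}g=|\nabla g|/\lambda\quad\text{a.e. in }V. \tag{6}$$

We claim that every $f\in W^{1,2}(S)$ satisfies
$$f\in W^{1,2}_e(V)\quad\text{and}\quad |Df|=|\nabla f|/\lambda\ \text{ a.e. in }V. \tag{7}$$

Choose Lipschitz $f_n$ with $f_n\to f$ and $\operatorname{lip}f_n\to|Df|$ in $L^2(\mu)$. By (6), $|\nabla f_n|\to\lambda|Df|$ in $L^2(V)$. With $c_n=\langle f_n\rangle_V$, the Euclidean Poincaré inequality bounds $f_n-c_n$ in $W^{1,2}_e(V)$. The constants $c_n$ are bounded too, because $c_n\lambda=\lambda f_n-\lambda(f_n-c_n)$ is bounded in $L^1(V)$. Since $f_n\to f$ in measure, it follows that $f_n\rightharpoonup f$ in $W^{1,2}_e(V)$. Thus $|\nabla f|\le\lambda|Df|$.

For the reverse inequality, note that $\omega$ has only countably many atoms, so the cusps form a $\mu$-null set. Partition the remaining points into countably many Borel sets $E_j$, each contained in a chart $V_j$, with $E_1=V_1=V$. Define a linear operator by $Tg=\nabla g/\lambda$ on $E_j$, computed in $V_j$.

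The sequence $Tf_n$ is bounded in $L^2(\mu;\mathbb R^2)$. It converges weakly to $Tf$ on each $E_j$, and hence on $S$. Mazur's lemma gives convex combinations $g_n$ of the $f_n$ with $g_n\to f$ and $Tg_n\to Tf$ in $L^2(\mu)$. By (6), $\operatorname{lip}g_n=|Tg_n|\to|Tf|$, so $|Df|\le|Tf|$. This proves (7).

Consequently $\operatorname{Ch}(f)=\int|Tf|^2d\mu$ with $T$ linear, which is (i).

### Part (ii)

The function $f=\max\{d(x,y)-d(y,\cdot),0\}$ shows that $d_{\rm Ch}(x,y)\ge d(x,y)$.

Conversely, let $f\in W^{1,2}_{\rm loc}(S)\cap C(S)$ satisfy $|Df|\le1$. By (7), $|\nabla f|\le\lambda$ in every chart. Proposition 3(a) and (b) give, for $w$ near $z$,
$$|f(w)-f(z)|\le K(z,|w-z|)^2\,d(z,w).$$
Hence $\operatorname{lip}f\le1$ at every point outside the countable set of atoms of $\omega$.

Suppose that $f(y)-f(x)>c\,d(x,y)$ for some $c>1$. Let $\gamma:[0,L]\to S$ be a unit speed shortest path from $x$ to $y$, and put $G(t)=f(\gamma(t))-ct$. For each $v\in(G(0),G(L))$, let $t_v<L$ be the last time at which $G=v$. Then $G>v$ on $(t_v,L]$, so $\operatorname{lip}f(\gamma(t_v))\ge c$. This gives uncountably many points with $\operatorname{lip}f>1$, a contradiction. Thus $d_{\rm Ch}\le d$.

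### Parts (iii) and (iv)

Work in a chart centred at the given point $x$, and let $R_0=\min_{|z|\le1/3}\rho_z(1/2)>0$. Fix $z$ with $|z|\le1/3$. For $0<R\le R_0$, let $D_R$ be the disc $D(z,r)$ with $\rho_z(r)=R$.

By Proposition 3(a) and the monotonicity of $\rho_z$, we have $D_R\subset B(z,KR)$. Also by (a), the ball $B(z,R/K)$ misses $\partial D_R$. Being connected, it lies in $D_R$. So for $R\le R_0/K$,
$$D_{R/K}\subset B(z,R)\subset D_{KR}\subset B(z,K^2R). \tag{8}$$
Proposition 3(c) with $p=2$ now gives
$$\pi K^{-4}R^2\le\mu(B(z,R))\le\pi K^4R^2. \tag{9}$$

Next write $D=D_{KR}=D(z,r)$, and define $b<\infty$ by $1/b+1/q=1/2$. For $f\in W^{1,2}(S)$ and $c=\langle f\rangle_D$, the planar Sobolev–Poincaré inequality reads
$$\langle|f-c|^b\rangle_D^{2/b}\le C_b\int_D|\nabla f|^2dA.$$
Using Hölder's inequality, Proposition 3(c), and then (7) and (8), we get
$$\begin{aligned}
\int_{B(z,R)}|f-f_B|^2d\mu&\le\int_D|f-c|^2\lambda^2dA
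\le\pi r^2\,\langle\lambda^q\rangle_D^{2/q}\,\langle|f-c|^b\rangle_D^{2/b}\\
&\le\pi C_bK^2\rho_z(r)^2\int_D|\nabla f|^2dA\\
&\le\pi C_bK^4R^2\int_{B(z,K^2R)}|Df|^2d\mu .
\end{aligned} \tag{10}$$

Finally, choose $y\ne x$ so close to $x$ that $\varepsilon=d(x,y)$ satisfies $2\varepsilon\le R_0/K$ and $U:=B(x,\varepsilon)\subset D(0,1/3)$. A ball contained in $U$ misses $y$, so its radius is less than $2\varepsilon$. Hence (10) gives (iii) with $k=K^2$, and (9) gives (iv) with constant $4K^8$. This completes the proof of Theorem 1. ∎

## Appendix. The application to Dynkin curvature

This appendix is not used above. It shows that the global application in [BGM, Theorem 4.4] also needs no polyhedral approximation. The choice of conformal factor is theirs, and I claim no new idea for this step.

Assume that $S$ has no cusps. By Theorem 1 and Sturm's theory [St], the Cheeger Laplacian $\Delta$ has a continuous symmetric heat kernel $p_t(x,y)$.

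Let $h$ be a smooth metric with area $\mu_h$ and Gauss curvature $\mathbb K_h$. Suppose that $\Delta_hu$ is a signed Radon measure, and let $d_{h,u}$ be the length distance of $e^{2u}h$. We use the converse part of the Reshetnyak–Huber theorem [R2, FS]: if $d_{h,u}$ is finite, then it is a BIC distance with area $e^{2u}\mu_h$ and curvature $\mathbb K_h\mu_h-\Delta_hu$.

**Theorem 4** ([BGM]). *Let $d=d_{h,u}$. Suppose that $\omega^-$ vanishes on sets of zero $\operatorname{Ch}$-capacity and that, for some $t_0>0$,*
$$N_0:=\sup_x\int_0^{t_0}\!\!\int p_t(x,y)\,d\omega^-(y)\,dt<\infty.$$
*Then there is a bounded $v$, with $\Delta_hv$ a signed Radon measure, such that $d_{h,u+v}$ is a BIC distance bi-Lipschitz equivalent to $d$, whose curvature measure is bounded below by a constant times its area measure.*

*Proof.* By Weyl's lemma, we may take our charts to be isothermal for $h$.

*Step 1: every $\varphi\in C_c^\infty(S)$ lies in $W^{1,2}(S)$.* We use the standard Lipschitz truncation. By a partition of unity and scaling, assume that $\varphi$ is supported in the disc $D(0,1/30)$ of a chart and that $|\nabla\varphi|\le1$. The functions
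$$\varphi_n(z)=\inf_{w\in S}\big(\varphi(w)+n\,d(z,w)\big)$$
are $n$-Lipschitz and uniformly bounded.

If $z\in A_n:=\{\varphi_n\ne\varphi\}$, then $n\,d(z,w)<\varphi(z)-\varphi(w)$ for some $w$. For large $n$, both points must lie in $D(0,1/20)$. With $r=|z-w|$, Proposition 3(a) gives $\lambda_r(z)\le K/n$. Since $\lambda_{5r}\le5^{\nu^-(\mathbb C)}\lambda_r$, part (c) gives $\mu(D(z,5r))\le Cr^2/n^2$. The $5r$-covering lemma yields $\mu(A_n)\le C'/n^2$. Thus $\varphi_n\to\varphi$ in $L^2(\mu)$, and by (6),
$$\int(\operatorname{lip}\varphi_n)^2d\mu\le C'+\int|\nabla\varphi|^2dA.$$
So $\varphi\in W^{1,2}(S)$. By (7), $\operatorname{Ch}(f,\varphi)=-\int f\Delta_h\varphi\,d\mu_h$ for all $f\in W^{1,2}(S)$.

*Step 2: the conformal factor.* Let $\sigma$ be the restriction of $\omega^-$ to a compact set. Put
$$\sigma_t=\int p_t(\cdot,y)\,d\sigma(y),\qquad v_\varepsilon=\int_0^\infty e^{-t}\sigma_{t+\varepsilon}\,dt\quad(\varepsilon\ge0).$$
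The semigroup and sub-Markov properties give $0\le v_\varepsilon\le N:=N_0/(1-e^{-t_0})$. For $\varepsilon>0$ we have $\|\sigma_\varepsilon\|_2^2=\iint p_{2\varepsilon}\,d\sigma\,d\sigma<\infty$ and $v_\varepsilon=(1-\Delta)^{-1}\sigma_\varepsilon$. By Step 1,
$$\int v_\varepsilon\varphi\,d\mu-\int v_\varepsilon\Delta_h\varphi\,d\mu_h=\int e^{\varepsilon\Delta}\varphi\,d\sigma\qquad(\varphi\in C_c^\infty(S)).$$

As $\varepsilon\to0$, we have $v_\varepsilon\to v_0$ pointwise. The functions $e^{\varepsilon\Delta}\varphi$ are continuous and uniformly bounded, and they converge to $\varphi$ in $W^{1,2}(S)$. A subsequence therefore converges outside a set of zero capacity [FOT, Theorem 2.1.4], hence $\sigma$-a.e. Thus $\Delta_hv_0=v_0\mu-\sigma$.

Exhausting $S$ by compact sets gives an increasing limit $v$ with $0\le v\le N$ and $\Delta_hv=v\mu-\omega^-$. Then $d\le d_{h,u+v}\le e^Nd$, and the curvature of $d_{h,u+v}$ is
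$$\omega-\Delta_hv=\omega^+-v\mu\ge-Ne^{2v}\mu .\qquad∎$$
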